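# Persistent inverse cascades with prescribed spectra in α turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The α turbulence equations with molecular viscosity are studied in the unbounded plane for $2\le\alpha<4$, a range containing the Navier–Stokes system and the rotating shallow flow equation. Exact solutions are constructed in which the inverse-cascading invariant grows linearly for all time. The viscosity is fixed and arbitrary, and the force is bounded and confined to an arbitrarily narrow wavenumber band. The time-mean spectrum can be prescribed, to any accuracy, within a class that includes power laws and Kraichnan's spectrum. Within this class the budgets of the two invariants are the only constraints. As a result, the slopes compatible with a persistent inverse cascade are determined exactly, as are the possible strengths of the two cascades in the inviscid limit. In particular, a direct cascade does not require a strong inverse cascade.

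## 1. Introduction

According to Kraichnan, Leith and Batchelor [1–3], an unbounded two-dimensional fluid forced near a wavenumber $s$ sends energy to ever-larger scales and enstrophy to small scales. The α turbulence equations [4] have two analogous invariants, $\Psi_\alpha$ and $\Psi_{2\alpha}$. These are the energy and enstrophy in the Navier–Stokes (NS) case $\alpha=2$. Suppose that they are injected at rates $\epsilon$ and $s^\alpha\epsilon$. An inverse cascade is called persistent if $\Psi_\alpha$ grows indefinitely at a rate $\epsilon_0>0$, and strong if $\epsilon_0/\epsilon$ approaches one.

The budgets of the invariants restrict the spectrum [5–8]. Extending work of Tran and Bowman [9], Tran [10] assumed a quasi-steady state with two contiguous power-law ranges. He concluded that an inverse cascade can exist without a direct cascade, and that a direct cascade requires a strong inverse cascade. The first conclusion was supported by simulations over a finite time. Tran and Shepherd [11] noted that a direct cascade accompanying a weak inverse cascade would need a step in the spectrum. Further restrictions on power laws appear in [11,12]. These are all necessary conditions, and they leave open whether the assumed solutions exist.

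Later rigorous work concerns other settings. Flux laws have been derived for stationary flows with large-scale damping, under hypotheses on the dissipation [13,14]. Condensation has been proved for randomly stirred Galerkin models [15], and transient upscale transfer has been proved near a vortex collapse [16]. To the author's knowledge, no solution with a bounded band-limited force has been shown to sustain an inverse cascade for all time.

Such solutions are constructed here, with prescribed $\epsilon$, $\epsilon_0$ and mean spectrum. The first conclusion of [10] thereby becomes a theorem about the full equation. The second is shown to fail once the two-range assumption is dropped, and it is replaced by a complete classification. The forces are designed by feedback, so the results say what the equation permits and do not describe generic forcing.

Three known ideas enter the proof. The first is the sheared plane wave of Kelvin [17], whose role in upscale transfer was described by Kraichnan [18]. The second is control of unforced modes through the quadratic term, due to Agrachev and Sarychev [19], in the short-time form of [20]. The third is the production of a given stress by modulated waves, as in convex integration [21]. The main difficulty is to obtain estimates that stay uniform while the size and velocity of the large-scale flow diverge.

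Section 2 fixes the setting. Section 3 states the theorem and derives its consequences. Section 4 gives the basic estimates, and Section 5 carries out the construction. The last section discusses the scope of the results.

## 2. Governing equation and budgets

Let $\Lambda=(-\Delta)^{1/2}$ and $2\le\alpha<4$. The equation is
$$\partial_t\theta+\mathbf u\cdot\nabla\theta=\nu\Delta\theta+f,\qquad \theta=\Lambda^\alpha\psi,\qquad \mathbf u=\nabla^\perp\psi=(-\partial_y\psi,\partial_x\psi).\tag{1}$$
Fix $\nu>0$ and any band $K=[k_1,k_2]$ with $0<k_1<s<k_2$. A *flow* is a smooth solution on $\mathbb R^2\times[0,\infty)$, starting from rest, such that:

- $f$ and $\theta$ are bounded uniformly in space and time;
- the wavenumbers of $f$ lie in $K$;
- $\psi$ and $f$ are doubly periodic on each bounded time interval, with periods that may depend on the interval.

The spatial average $\langle\cdot\rangle$ is then well defined. Put $\Psi_\alpha=\frac12\langle\psi\theta\rangle$ and $\Psi_{2\alpha}=\frac12\langle\theta^2\rangle$. Let $\Psi_\alpha(k)\,dk$ be the spectral measure of $\Psi_\alpha$. The budgets are
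$$\frac{d\Psi_\alpha}{dt}=\langle\psi f\rangle-2\nu\int k^2\Psi_\alpha(k)\,dk,\qquad 
\frac{d\Psi_{2\alpha}}{dt}=\langle\theta f\rangle-2\nu\int k^{2+\alpha}\Psi_\alpha(k)\,dk.\tag{2}$$

Write $[\cdot]_t$ for the time mean over $[0,t]$. A flow has *rates* $(\epsilon,\epsilon_0)$ if, as $t\to\infty$,
$$[\langle\psi f\rangle]_t\to\epsilon,\qquad[\langle\theta f\rangle]_t\to s^\alpha\epsilon,\qquad\Psi_\alpha/t\to\epsilon_0.\tag{3}$$
This is the quasi-steady regime of [10, Section 4.2], understood in the time mean.

Let $\mathcal E(k)\ge0$ satisfy $\int(k^2+k^{2+\alpha})\mathcal E\,dk<\infty$. The spectrum $\mathcal E$ is *realizable with rates* $(\epsilon,\epsilon_0)$ if, for every $\delta>0$, some flow with exactly these rates satisfies
$$\limsup_{t\to\infty}\ \sup_{k\ge0}\left|\int_k^\infty\left(p^2+s^{-\alpha}p^{2+\alpha}\right)\big([\Psi_\alpha(p)]_t-\mathcal E(p)\big)\,dp\right|\le\delta.\tag{4}$$
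By integration by parts, (4) fixes the mean dissipation of each invariant in every wavenumber interval to within $O(\delta)$. Hence (2) gives the necessary conditions
$$2\nu\int_0^\infty k^2\mathcal E\,dk=\epsilon-\epsilon_0,\qquad 2\nu\int_0^\infty k^{2+\alpha}\mathcal E\,dk=s^\alpha\epsilon.\tag{5}$$

## 3. Realizable spectra

This section states that (5) is also sufficient for a large class of spectra, and applies this to spectral slopes and cascade strengths. Recall that $g$ is completely monotone if $(-1)^ng^{(n)}\ge0$ for all $n\ge0$.

**Theorem.** *Suppose that $\mathcal E$ does not vanish almost everywhere on $(0,s)$, and that $k^\alpha\mathcal E(k)$ is a completely monotone function of $k^3$ for $k>s$. Let $\epsilon_0>0$. Then $\mathcal E$ is realizable with rates $(\epsilon,\epsilon_0)$ if and only if (5) holds. The flows can be chosen so that*
$$\Psi_\alpha(t)=\epsilon_0t+O(t^{1/2}).$$

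The shape of $\mathcal E$ below $s$ is arbitrary. Above $s$, the class contains $k^{-\beta}$ for $\beta>3+\alpha$, the spectra $k^{-\beta}e^{-(k/k_\nu)^2}$ for $\beta\ge\alpha$, and their positive combinations.

### 3.1. Spectral slopes

Consider the two-range spectrum
$$\mathcal E(k)=c\begin{cases}(k/s)^{-\gamma},&k<s,\\ (k/s)^{-\beta},&k>s,\end{cases}\qquad c>0,\quad\gamma<3,\quad\beta>3+\alpha.\tag{6}$$
The restriction on $\beta$ is the criterion of [10] for the absence of a direct cascade.

**Corollary 1.** *For every $c$ and $\nu$, the spectrum (6) is realizable with a persistent inverse cascade if and only if $\gamma+\beta<6+\alpha$. In that case*
$$\frac{\epsilon_0}{\epsilon}=\frac{\alpha\,(6+\alpha-\gamma-\beta)}{(3-\gamma)(\beta-3)}.$$

*Proof.* Integration gives
$$\frac{s^\alpha\int k^2\mathcal E\,dk}{\int k^{2+\alpha}\mathcal E\,dk}=\frac{(3+\alpha-\gamma)(\beta-3-\alpha)}{(3-\gamma)(\beta-3)}.\tag{7}$$
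By (5) this ratio equals $1-\epsilon_0/\epsilon$. Now apply the Theorem. ∎

Thus every strength $\epsilon_0/\epsilon\in(0,1)$ occurs without a direct cascade, for every $\epsilon$ and $\nu$. For NS flow the condition is $\gamma+\beta<8$, the complement of the equilibrium constraint of [7,10]. It is met by the slopes $\gamma=5/3$, $\beta=5.5$ reported in [10].

### 3.2. Strengths of the two cascades

Consider a family of flows with $\nu\to0$ and with $\epsilon>0$, $s$ and $K$ fixed. When the limits exist, put
$$r=\lim_{\nu\to0}\frac{\epsilon_0}{\epsilon},\qquad 
d=\lim_{k\to\infty}\lim_{\nu\to0}\limsup_{t\to\infty}\frac{2\nu}{s^\alpha\epsilon}\int_k^\infty p^{2+\alpha}[\Psi_\alpha(p)]_t\,dp.$$
Since $\theta$ is bounded, the long-time mean dissipation beyond $k>k_2$ equals the mean flux through $k$. So $d$ is the fraction of the injected $\Psi_{2\alpha}$ carried by the direct cascade.

**Corollary 2.** *The attainable pairs $(r,d)$ are exactly those in*
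$$\big([0,1)\times[0,1]\big)\cup\{(1,1)\}.$$

*Proof.* The budgets give $r,d\in[0,1]$. The mean dissipation of $\Psi_{2\alpha}$ below $k$ is at most $k^\alpha(\epsilon-\epsilon_0)$, so $r=1$ forces $d=1$.

Conversely, choose $r_\nu,d_\nu\in(0,1)$ tending to $r,d$. On $k>s$, take the multiple of $k^{-1-\alpha}e^{-(k/k_\nu)^2}$ that dissipates $\Psi_{2\alpha}$ at the rate $d_\nu s^\alpha\epsilon$. If $k_\nu\to\infty$ fast enough, it dissipates $\Psi_\alpha$ at a rate $o(1-r_\nu)$. The ratio (7) takes every positive value. A spectrum (6) can therefore be added so that (5) holds with $\epsilon_0=r_\nu\epsilon$. Apply the Theorem with $\delta\to0$.

This settles the case $d=1$. If $d<1$, the required ratio tends to $(1-r)/(1-d)\in(0,\infty)$. The exponents can then be chosen to converge within their allowed ranges, so the part (6) contributes nothing to $d$. ∎

**Remark 1.** With the direct cascade measured by its flux, a strong inverse cascade implies a complete direct cascade, and there is no other relation between the two. For example, NS flows attain $r=d=1/2$ with a $k^{-5/3}$ range below $s$, a $k^{-19/3}$ range above $s$, and a $k^{-3}$ range beyond that.

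## 4. Wave–mean flow estimates

This section collects estimates that are independent of the period in $y$ and of the size of the mean velocity. Units are chosen so that $s=\nu=1$.

The period in $x$ is held fixed. An overbar denotes the $x$-average, $\tilde g=g-\bar g$, and a prime denotes $\partial_y$. The norm $\|\cdot\|$ is the supremum norm, and $\|g\|_p=\langle|g|^p\rangle^{1/p}$.

Choose $0<\kappa<1/10$ so that $K_0=[1-4\kappa,1+4\kappa]$ lies in the interior of $K$. Let $P_K$ be a smooth radial multiplier supported in $K$ and equal to one on $K_0$. Let $P$ be a smooth even multiplier in $y$, equal to one for wavenumbers $|q|\le\kappa$ and zero for $|q|\ge2\kappa$.

### 4.1. Wave stress

Put $\mathcal Vg=\nabla^\perp\Lambda^{-\alpha}\tilde g$. On functions with zero $x$-average the heat semigroup decays exponentially. The formula $\Lambda^{-\alpha}=c_\alpha\int_0^\infty t^{\alpha/2-1}e^{t\Delta}dt$ then shows that the kernel of $\mathcal V$ on the cylinder is integrable, with all moments finite. The same holds for $\Lambda^{2-\alpha}$ on such functions when $\alpha>2$.

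Let $\mathcal K$ be the kernel of the second component of $\mathcal V$. For $\bar g=0$ define
$$B(g)=\mathcal Vg\cdot\nabla g,\qquad\tau(g)(y)=\frac12\int\mathcal K(\xi)\int_0^{\xi_2}\mathcal C_\xi(y+y_1)\,dy_1\,d\xi,$$
where $\mathcal C_\xi(y)=\overline{g(\mathbf x-\xi)g(\mathbf x)}$. The quadratic map $\tau$ is bounded in the supremum norm. Since $\mathcal K$ is odd and $\mathcal C_\xi(y+\xi_2)=\mathcal C_{-\xi}(y)$, one has $\tau(g)'=-\overline{g\,\mathcal K*g}$. Hence
$$\overline{B(g)}=-\tau(g)''.\tag{8}$$

For $g=\mathrm{Re}\sum_jc_je^{\mathrm i\mathbf k_j\cdot\mathbf x}$ with $\mathbf k_j=(m,n_j)$, substitution gives
$$\tau(g)=\frac m4\sum_{i,j}\frac{|\mathbf k_j|^{-\alpha}-|\mathbf k_i|^{-\alpha}}{n_i-n_j}\,c_ic_j^*\,e^{\mathrm i(n_i-n_j)y},\tag{9}$$
with the diagonal terms defined by continuity. A plane wave of unit amplitude has $B=0$ and stress
$$\tau_0(m,n)=\tfrac\alpha4\,mn\,(m^2+n^2)^{-1-\alpha/2}.$$

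**Lemma 1.** *Let $w=W(y)\cos(mx+\vartheta(y))$ with $m\neq0$. Put $\mathbf k=(m,\vartheta')$ and $D=\|W'\|+\|W\|\|\vartheta''\|$. For $Q\in C_c^\infty(0,\infty)$ or $Q(k)=k^{2-\alpha}$,*
$$\|B(w)\|\le C\|\nabla w\|D,\quad\|\tau(w)-W^2\tau_0(\mathbf k)\|\le C\|W\|D,\quad\|Q(\Lambda)w-Q(|\mathbf k|)w\|\le CD.$$

*Proof.* Let $w_0$ be the plane wave with the amplitude, phase and wavevector of $w$ at $y=y_0$. Then $|w-w_0|\le CD(1+|y-y_0|^2)$ everywhere, and $|\nabla w-\nabla w_0|\le D$ at $y_0$. The kernels have finite moments, so the estimates at $y_0$ follow from the exact identities for $w_0$. ∎

### 4.2. Approximate solutions

Write $\bar\theta=\Phi''$ with $\Phi$ periodic, and $\mathbf u=(U,0)+\mathcal V\theta$. All forces below have $\bar f=0$. By (8),
$$\partial_t\Phi=\Phi''+\tau(\tilde\theta),\qquad U'=-\Lambda^\sigma\Phi,\qquad\sigma=4-\alpha\in(0,2].\tag{10}$$
A constant may be added to $\Phi$ at any time.

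The velocity $U$ will be unbounded. Its effect is removed by a displacement $X(y,t)$, which solves $\partial_tX=PU$ and is reset to zero at the start of each stage. Write $g^X=g(x-X,y)$. The operators $P\Lambda^\sigma$, $\partial_yP\Lambda^\sigma$, $(1-P)\Lambda^{-\alpha}$ and $\partial_y(1-P)\Lambda^{-\alpha}$ have integrable kernels on the line. In particular,
$$\partial_tX'=-P\Lambda^\sigma\Phi,\qquad\|U-PU\|\le C\big(\|\bar\theta-g\|+\|g'\|\big)\tag{11}$$
for any periodic $g(y)$.

Let $\theta_a=\Phi_a''+w$, with $\bar w=0$, be an approximate solution. Put
$$e=\theta-\theta_a,\qquad\phi=\Phi-\Phi_a,\qquad Y=\|e\|+\|\phi\|.$$
Define its residuals, using the true $U$, by
$$R_1=(\partial_t+U\partial_x+\mathcal Vw\cdot\nabla-\Delta)\theta_a-f,\qquad R_2=\partial_t\Phi_a-\Phi_a''-\tau(w).$$
Then
$$\begin{aligned}(\partial_t+\mathbf u\cdot\nabla-\Delta)e&=-\mathcal Ve\cdot\nabla\theta_a-R_1,\\ \partial_t\phi-\phi''&=\tau(w+\tilde e)-\tau(w)-R_2.\end{aligned}\tag{12}$$
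Since $\|w\|\le C\|\nabla\theta_a\|$, the maximum principle gives
$$Y(t)\le Y(0)+\int_0^t\Big(C(\|\nabla\theta_a\|+Y)Y+\|R_1\|+\|R_2\|\Big)dt.\tag{13}$$
Let $Y_*$ denote the right-hand side. The $L^2$ identity for $e$, and interpolation between $\phi$ and $\phi''$, also give
$$\int_0^t\|\nabla e\|_2^2\,dt\le2Y_*^2,\qquad\|\Lambda^{1-\alpha/2}e\|_2\le CY.\tag{14}$$

The forces below are bounded smooth functions of $t$ and of $X$, which has finitely many Fourier modes on each torus. The coupled system for $(\theta,X)$ is therefore locally well posed. The maximum principle for $\theta$ and parabolic regularity make its solution global and smooth.

### 4.3. Short bursts

A wave of amplitude $h^{-1/2}$, held for a time $h$, delivers a finite stress impulse. The dissipation it causes stays bounded as $h\to0$.

**Lemma 2.** *Let $g_i$ be a fixed number of smooth periodic functions whose $x$-wavenumbers have modulus at least $1/2$. Suppose that the $g_i$, $\Phi_b''$ and $P\Lambda^\sigma\Phi_b$ are bounded by $M$ in $C^3$. Suppose also that initially*
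$$Y_b=\|\theta-\Phi_b''\|+\|\Phi-\Phi_b\|\le\tfrac12.$$
*Put $\omega=h^{1/2}+h^{-1/2}\max_i\|(1-P_K)g_i\|$. If $\omega$ is small enough, depending on $M$, there is a force on $[0,h]$ with wavenumbers in $K$ and $\|f\|\le C_Mh^{-3/2}$ such that*
$$\Big\|\Phi(h)-\Phi(0)-\sum\tau(g_i)\Big\|\le C_M\omega,\qquad\Big\|\theta(h)-\Phi_b''+\sum B(g_i)^X\Big\|\le Y_b+C_M\omega.$$
*During the burst $\|\theta\|\le C_Mh^{-1/2}$ and $\|\Phi-\Phi_b\|\le C_M$. Moreover, with $C_\alpha$ depending only on $\alpha$,*
$$\int_0^h\big(\|\nabla\theta\|_2^2+\|\Lambda^{1-\alpha/2}\theta\|_2^2\big)dt\le C_\alpha\Big(1+\sum\|\nabla g_i\|_2^2\Big).\tag{15}$$

*Proof.* Choose $\eta_i\in C_c^\infty(0,1)$ with disjoint supports and $\int\eta_i^2=1$. Set
$$G=h^{-1/2}\sum\eta_i(t/h)g_i,\qquad f=P_K\big[(\partial_tG)^X\big],$$
$$\Phi_a=\Phi_b+\int_0^t\tau(G)\,dt,\qquad\theta_a=\Phi_b''+\Big(G-\int_0^tB(G)\,dt\Big)^X.$$
The last two definitions are consistent by (8). While $Y\le1$, (11) gives $\|X'\|+\|X''\|=O(h)$ and $\|U-PU\|=O(1)$.

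Compare $g^X$ near $y=y_0$ with the rigid translate of $g$ by $X(y_0)$. The difference is at most $Ch\|\partial_xg\|\,|y-y_0|$. Hence $P_K$ and $\mathcal V$ commute with $g\mapsto g^X$ up to $O(h\|\partial_xg\|)$. For the same reason, $B(G^X)-B(G)^X$ and $\tau(G^X)-\tau(G)$ are $O(1)$.

Now $(\partial_t+PU\partial_x)\theta_a=(\partial_tG-B(G))^X$. The terms of orders $h^{-3/2}$ and $h^{-1}$ in the residuals therefore cancel, leaving
$$\|R_1\|+\|R_2\|\le C_M\omega/h,\qquad\|\nabla\theta_a\|\le C_Mh^{-1/2}.$$
By (13), $Y\le Y_*\le Y_b+C_M\omega<1$ throughout. Also $\partial_t\phi=\bar\theta+\tau(\tilde\theta)-\tau(G)=O(h^{-1/2})$. This proves the supremum estimates.

In (15), the part $G^X$ of $\theta$ contributes at most $C_\alpha\sum\|\nabla g_i\|_2^2$, because its wavenumbers are at least $1/2$. The part $\theta_a-G^X$ contributes $O(h)$, since $\sigma\le3-\alpha/2\le2$. The part $e$ is controlled by (14). ∎

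## 5. Sustained transfer

This section proves the sufficiency of (5). The flow is kept near a coarsening shear flow by repeating a cycle of fixed length $T$. Each cycle has three stages:

1. A sheared wave supplies the spectrum above $s$.
2. A burst advances the shear flow and cancels its large-scale error. It also creates the modes that supply the spectrum below $s$.
3. Viscosity removes the remaining error.

The waves have amplitude $O(\sqrt T)$, so they amplify errors by at most $e^{C\sqrt T}$. Viscous decay by a factor $e^{-cT}$ outweighs this.

### 5.1. Target spectrum and reference flow

Let $\mathcal Q$ be a finite family consisting of $k^2$, $k^{2-\alpha}$ and some nonnegative functions in $C_c^\infty(0,\infty)$. For $Q\in\mathcal Q$ put
$$\mathcal M_-(Q)=2\int_0^1Qk^\alpha\mathcal E\,dk,\qquad\mathcal M_+(Q)=2\int_1^\infty Qk^\alpha\mathcal E\,dk.$$
Vague convergence of measures, together with convergence of their masses, implies uniform convergence of their distribution functions when the limit has no atoms. To obtain (4), it is thus enough to make $[\langle\theta\,Q(\Lambda)\theta\rangle]_t$ eventually as close as desired to $\mathcal M_-(Q)+\mathcal M_+(Q)$, for any such family.

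Fix $\mathcal Q$ and $\delta>0$. By Bernstein's theorem, a completely monotone function is the Laplace transform of a positive measure. Hence
$$2k^\alpha\mathcal E(k)=\int_{(0,\infty)}3\lambda e^{-\lambda(k^3-1)}\,d\pi(\lambda),\qquad k>1,$$
where $\pi$ is positive with finite mass $\mathcal M_+(k^2)$. Choose finitely many distinct $\lambda_i>0$, distinct rationals $q_i\in(0,1)$ and weights $p_i^\pm>0$ such that
$$\mathcal M_-(Q)\approx\sum p_i^-\frac{Q(q_i)}{q_i^2},\qquad\mathcal M_+(Q)\approx\sum p_i^+\int_1^\infty3\lambda_iQ(k)e^{-\lambda_i(k^3-1)}dk,\tag{16}$$
each to within $\delta/10$ for all $Q\in\mathcal Q$. The symbol $C_0$ denotes constants that depend only on the data chosen so far.

Let $(m,l)$ be a rational point of the unit circle with $l>0$ and with $m>0$ small. Put
$$S_i=\frac2{3\lambda_im},\qquad\Sigma=\max_iS_i,$$
and choose an integer $N\ge\Sigma^4$. The function
$$\varphi(y)=\cos\frac{3y}2\,\left(\frac{\sin(y/4)}{N\sin(y/4N)}\right)^2$$
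is a modulated Fejér kernel. It is a cosine polynomial with positive coefficients and rational wavenumbers in $(1,2)$. It satisfies $\varphi(0)=1$, $\|\varphi\|_1\le1/N$ and $1/(3N)\le\|\varphi\|_2^2\le1/(2N)$.

Take $0\le\zeta\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\zeta(\cdot-n)^2=1$. The reference flow is given by
$$\Phi^*(y,t)=-H\sqrt t\,\sum_n\zeta(\log_2L-n)\,2^{n\sigma/2}\varphi(2^{-n}y),\tag{17}$$
$$H^2=\frac{2\epsilon_0}{\|\Lambda^{\sigma/2}\varphi\|_2^2},\qquad L(t)^\sigma=\frac{H^2t}{4\Sigma^2}.$$
The summands have disjoint spectra. Its value of $\Psi_\alpha$ is therefore exactly
$$\tfrac12\|\Lambda^{\sigma/2}\Phi^*\|_2^2=\epsilon_0t.\tag{18}$$
Its shear is
$$S^*=-\Lambda^\sigma\Phi^*=2\Sigma\sum_n\zeta(\log_2L-n)\,(2^{-n}L)^{\sigma/2}(\Lambda^\sigma\varphi)(2^{-n}y).$$
At most two terms are present at a time, and all wavenumbers are below $4/L$. For $L\ge4$, the functions $S^*$, $\partial_t\Phi^*$ and $(\Phi^*)''$ are bounded uniformly in $t$, and
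$$\|\partial_t\Phi^*\|_1\le\frac{C_0H^2}{\Sigma N}\le C_0m,\qquad\|\Lambda^p\Phi^*\|_2\le\|S^*\|_2\le\frac{C_0\Sigma}{\sqrt N}\le C_0m\quad(p\ge\sigma).\tag{19}$$
Since $\alpha\ge2$, the second bound covers $p=2$, $3$ and $3-\alpha/2$. The reference flow thus dissipates little of either invariant.

Choose smooth $\chi_i\ge0$, supported in $[S_i-1,S_i+1]$ and positive at $S_i$. For small $m$ the supports are disjoint and lie in $(0,\infty)$. Define
$$A=2\sum_i(p_i^+)^{1/2}\frac{\chi_i(S^*)}{\|\chi_i(S^*)\|_2}.\tag{20}$$
The shear has zero mean and $S^*(0,t)\ge\Sigma$, so it takes each value $S_i$. The denominators in (20) are therefore positive. They are continuous in $t$, and $S^*(2y,2^\sigma t)=S^*(y,t)$, so they are bounded below uniformly in $t$.

For each $q_i$, fix two rational wavevectors near $(\sqrt{1-q_i^2/4},\pm q_i/2)$. They are chosen to differ by $(0,q_i)$ and to have unequal lengths in $K_0$. Fix an $x$-period compatible with these vectors and with the $x$-wavenumbers $m$ and $3/5$. All $y$-periods will be rational multiples of $2\pi$.

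Finally, put
$$t_j=t_0+jT,\qquad\Phi_j=\Phi^*(\cdot,t_j),\qquad\rho=\exp(-T^{2/3}).$$

**Proposition.** *The parameters $m$, $T$ and $t_0$ can be chosen with the following property. Let $a_\pm\in[\frac12,\frac32]$, and suppose that a smooth periodic state at time $t_j$ satisfies*
$$\|\theta-\Phi_j''\|+\|\Phi-\Phi_j\|\le\rho.\tag{21}$$
*Then some smooth periodic force, with wavenumbers in $K$ and vanishing near $t_j$ and $t_{j+1}$, produces (21) at step $j+1$, and*
$$\left|\frac1T\int_{t_j}^{t_{j+1}}\langle\theta\,Q(\Lambda)\theta\rangle\,dt-a_+\mathcal M_+(Q)-a_-\mathcal M_-(Q)\right|\le\delta,\qquad Q\in\mathcal Q.\tag{22}$$
*During the cycle, $f$, $\theta$ and $\Phi-\Phi_j$ are bounded independently of $j$, $a_\pm$ and the state.*

The proof occupies Sections 5.2–5.5. The parameters are chosen in the order $m$, $T$, $h$, $t_0$, where $h$ is the duration of each application of the force. Constants $C,c>0$ may depend on $m$, but not on $T$, $h$, $t_0$ or $j$.

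For fixed $T$, the symbol $o(1)$ denotes a quantity made arbitrarily small by taking $h$ small and then $t_0$ large, uniformly in $j$, $a_\pm$ and the state. A function is *slow* if it is bounded in terms of $m$ and $T$ and each of its $y$-derivatives is $o(1)$. By Bernstein's inequality, $S^*$, $\Phi_j''$ and $\Phi_{j+1}-\Phi_j$ are slow, and hence so is $A$. The kernel of $P\Lambda^\sigma$ has zero mean, so $P\Lambda^\sigma g=o(1)$ for slow $g$. In each stage, $t$ is measured from the start of that stage.

### 5.2. Shearing stage

This stage lasts a time $T/2$. Evaluate $S=S^*$ and $A$ at $t_j$. Let $\chi$ increase smoothly from $0$ to $1$ within $(0,1)$, with derivative $\dot\chi$. Put
$$\mathbf k=(m,-l-mSt),\qquad\Gamma=\int_0^t|\mathbf k|^2dt,\qquad W=\sqrt{a_+T}\,A\,\chi(t/h)\,e^{-\Gamma}.$$
With $\Theta=m(x-X)-ly$, take
$$w=W\cos\Theta,\qquad\Phi_a=\Phi_j+t\Phi_j''+\int_0^tW^2\tau_0(\mathbf k)\,dt,$$
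$$f=P_K\big[\sqrt{a_+T}\,A\,h^{-1}\dot\chi(t/h)\cos\Theta\big].$$
Both $W$ and $\Phi_a-\Phi_j$ are slow. On the support of $A$ one has $|\mathbf k|\ge1$, so $\|W\|\le C\sqrt Te^{-t}$.

Let $Z=\int_0^tY\,dt$, and work on the interval where $Y\le1/T$. By (11),
$$\|X'-tS\|+\|X''\|\le CZ+o(1),\qquad\|U-PU\|\le CY+o(1).\tag{23}$$
In particular, $\|\nabla\theta_a\|\le C\sqrt T(1+t)e^{-t}+o(1)$. The residuals are estimated as follows.

- Since $(\partial_t+PU\partial_x)\Theta=0$, the linear terms $(\partial_t+PU\partial_x-\Delta)w$ reduce to the term containing $\dot\chi$, plus $O(\sqrt T(1+t)e^{-t}Z)+o(1)$.
- By Lemma 1, the term containing $\dot\chi$ differs from $f$ by $o(1)/h$, and only for $t\le h$.
- The term $(U-PU)\partial_xw$ is $O(\sqrt Te^{-t}Y)+o(1)$.
- By Lemma 1 and (23), $B(w)$ and $\tau(w)-W^2\tau_0(\mathbf k)$ are $O(T(1+t)e^{-2t}Z)+o(1)$.
- Every remaining term contains a derivative of a slow function and is $o(1)$.

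With $\Omega(t)=C\sqrt Te^{-t/4}$, inequality (13) becomes
$$Y\le Y_*\le Y_1:=2\rho+\int_0^t\big((\Omega+C/T)Y+\Omega^2Z\big)dt.$$
Since $\Omega$ decreases,
$$\frac d{dt}(Y_1+\Omega Z)\le(2\Omega+C/T)(Y_1+\Omega Z).$$
It follows that
$$Y\le Y_*\le\rho_1:=e^{C\sqrt T}\rho.\tag{24}$$
For large $T$ this is less than $1/T$, so (24) holds for the whole stage. The constant in $\rho_1$ will be enlarged a fixed number of times.

At $t=T/2$ one has $\|w\|\le\rho$. Hence Lemma 2 can be applied with $\Phi_b=\Phi_a(T/2)$ and $Y_b\le\rho_1$. Put $\phi_b=\Phi-\Phi_b$ at this time.

### 5.3. Steering stage

The stress impulse needed to follow the reference flow is the slow function
$$I=\Phi_{j+1}-\Phi_j-T\Phi_j''-\int_0^{T/2}W^2\tau_0(\mathbf k)\,dt.$$
Direct integration gives $\int_0^\infty|\tau_0(\mathbf k)|\,dt=1/(4S)$ on the support of $A$. By (19) and (20),
$$\|I\|_1\le C_0mT.\tag{25}$$
Apply Lemma 2 with three groups of waves.

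*(a) Waves that deliver $I$.* Put $I_\pm=\frac12(\sqrt{1+I^2}\pm I)$ and
$$g_\pm=\Big(\frac{25I_\pm}{3\alpha}\Big)^{1/2}\cos\frac{3x\pm4y}5.$$
By Lemma 1, $\tau(g_+)+\tau(g_-)=I+o(1)$ and $B(g_\pm)=o(1)$. Also $(1-P_K)g_\pm\to0$ as $t_0\to\infty$.

*(b) Waves that create the modes $q_i$.* Put $b_i=2q_i^{-2}(a_-Tp_i^-)^{1/2}$. By (9), a combination of the two plane waves chosen for $q_i$ has stress $\frac12b_i\cos q_iy$ plus a constant. Its squared amplitudes can be taken to be $O(\sqrt T)$. Use this combination together with its translate by a quarter wavelength in $x$. Their stresses add. The $x$-dependent parts of their $B$ terms are second harmonics, and cancel exactly.

*(c) A wave that cancels $P\phi_b$.* The function
$$\varrho(q)=\frac3{10q}\Big(1-\big(1+\tfrac85q+q^2\big)^{-\alpha/2}\Big)$$
is smooth and positive for $|q|\le2\kappa$. Put
$$z=-\varrho(-\mathrm i\partial_y)^{-1}P\phi_b,\qquad g=\mathrm{Re}\big[(1+z)e^{\mathrm i(3x+4y)/5}\big].$$
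Then $\|z\|_{C^3}\le C\rho_1$, so $B(g)=O(\rho_1)$. By (9), $\tau(g)=\text{const}-P\phi_b+O(\rho_1^2)$.

The waves in (b) and (c) have wavenumbers in $K_0$, so $\omega=o(1)$ in Lemma 2. For the last stage take $w=0$ and
$$\Phi_a=\Phi_{j+1}+(t-T/2)\Phi_j''+\sum_ib_ie^{-q_i^2t}\cos q_iy.\tag{26}$$
After a constant is removed from $\Phi$, Lemma 2 shows that the errors at the start of that stage satisfy
$$\phi(0)=(1-P)\phi_b+O(\rho_1^2)+o(1),\qquad Y(0)\le C\rho_1.\tag{27}$$

### 5.4. Relaxation stage

Let $f=0$ for the remaining time $T/2-h$. The residuals of (26) are $o(1)$, and $\|\nabla\theta_a\|\le C\sqrt Te^{-ct}+o(1)$. Thus (13) again yields (24). This bound must now be improved to recover (21).

The following interior estimate is standard [22]. Suppose that $\partial_te+\mathbf v\cdot\nabla e-\Delta e=g$ in a backward parabolic cylinder of radius $R$, with $R|\mathbf v|\le1$. Then at the centre of its top face,
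$$|\nabla e|\le C\big(R^{-1}\sup|e|+R\sup|g|\big).$$
In the frame moving with $U(y_0,t)$, the drift in (12) is $O(\sqrt T)$ for $|y-y_0|\le1$, by (11). Consequently
$$\|\mathcal Ve\cdot\nabla e\|\le C(t^{-1/2}+T^{1/2})\rho_1^2.\tag{28}$$

The operator $e^{t\partial_y^2}(1-P)$ has norm at most $Ce^{-ct}$ on bounded functions. By (12) and (27),
$$\|\phi(t)\|\le Ce^{-ct}\rho_1+CT\rho_1^2+o(1).$$

Next, $\bar e=\phi''$ solves the heat equation with source $-\overline{\mathcal Ve\cdot\nabla e}+o(1)$. Duhamel's formula on $[t-1,t]$ gives, for $t\ge2$,
$$\|\bar e(t)\|\le C\|\phi(t-1)\|+C\sqrt T\rho_1^2+o(1).$$

Finally,
$$(\partial_t+U\partial_x-\Delta)\tilde e=-\mathcal Ve\cdot\nabla\theta_a-\widetilde{\mathcal Ve\cdot\nabla e}.$$
Since $U$ is independent of $x$, the propagator is the product of the heat semigroup in $x$ and a contraction in the supremum norm. It therefore decays like $Ce^{-ct}$ on functions with zero $x$-average, whatever the size of $U$. The first source term is $O(\sqrt Te^{-ct}\rho_1)+o(1)$, and the second is bounded by (28).

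Together, these estimates give at the end of the stage
$$Y\le e^{C\sqrt T}\big(e^{-cT}\rho+\rho^2\big)+o(1).$$
At that time $\Phi_a-\Phi_{j+1}$ is $O(\sqrt Te^{-cT})+o(1)$ in $C^2$. Since $\rho=\exp(-T^{2/3})$, condition (21) holds at step $j+1$ once $T$ is large.

### 5.5. Spectrum over one cycle

Let $\theta_{\rm p}$ denote the principal part of $\theta$. It is $w$ in the first stage, zero in the second, and $-\sum q_i^2b_ie^{-q_i^2t}\cos q_iy$ in the third. Use Lemma 1, (23) and (24), or direct differentiation when $Q=k^2$. This gives
$$\frac1T\int\langle\theta_{\rm p}\,Q(\Lambda)\theta_{\rm p}\rangle\,dt=\frac{a_+}2\Big\langle A^2\int_0^\infty Q(|\mathbf k|)e^{-2\Gamma}dt\Big\rangle+a_-\sum p_i^-\frac{Q(q_i)}{q_i^2}+O(T^{-1}).\tag{29}$$

On the support of $\chi_i(S)$, one has $mS\to2/(3\lambda_i)$ uniformly as $m\to0$. Hence $|\mathbf k|\to k:=1+2t/(3\lambda_i)$ and $2\Gamma\to\lambda_i(k^3-1)$. By dominated convergence and (20), the first term on the right of (29) tends to $a_+$ times the second sum in (16).

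The remainder $\theta-\theta_{\rm p}$ has four parts:

- the reference flow, bounded by (19);
- slow corrections to $\Phi_j$, which contribute $o(1)$ because $3-\alpha/2>1$;
- the errors $e$, bounded by (14) and (24);
- the burst, which contributes at most $C_0mT+C\sqrt T$, by (15) and (25).

Therefore
$$\frac1T\int\langle(\theta-\theta_{\rm p})\,Q(\Lambda)(\theta-\theta_{\rm p})\rangle\,dt\le C_0m+CT^{-1/2}.$$
Since $Q\ge0$ and $C_0$ is independent of $m$, the Cauchy–Schwarz inequality gives (22) when $m$ is small and then $T$ is large. The uniform bounds on $f$, $\theta$ and $\Phi-\Phi_j$ follow from the formulas above, because $T$ and $h$ are the same in every cycle. This proves the Proposition. ∎

### 5.6. Proof of the Theorem

First, the fluid is brought from rest to a state satisfying (21) with $j=0$. The function $\Phi_0$ is a finite sum of cosines with rational wavenumbers $q<\kappa$. Create each cosine as in (b), using the wavevectors $(\frac35,\frac45)$ and $(\frac35,\frac45+q)$. Lemma 2, with $\Phi_b=0$ and a sufficiently short burst, gives (21). Shifting the time origin to the start of this burst does not affect the conclusions.

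The Proposition can now be iterated. The multipliers $a_\pm$ are used to make the rates exact. Put
$$\mathbf m_\pm=\big(\mathcal M_\pm(k^{2-\alpha}),\,\mathcal M_\pm(k^2)\big).$$
By (5), $\mathbf m_++\mathbf m_-=(\epsilon-\epsilon_0,\epsilon)$. The vector $\mathbf m_-$ has positive entries, and its first entry is the larger. Since $\epsilon_0>0$, the vector $\mathbf m_+$ is nonzero, and its second entry is the larger. The two vectors are therefore linearly independent.

Let $\mathbf D_j$ be the total dissipation of the two invariants over $[t_0,t_j]$, and put
$$\mathbf z_j=\mathbf D_j/T-j(\epsilon-\epsilon_0,\epsilon).$$
In cycle $j$, choose $a_\pm$ so that
$$(a_+-1)\mathbf m_++(a_--1)\mathbf m_-=-\mathbf z_j.$$
By (22), both components of $\mathbf z_{j+1}$ then have modulus at most $\delta$. Inductively $|a_\pm-1|\le C_{\mathcal E}\delta$, where $C_{\mathcal E}$ depends only on $\mathbf m_\pm$. The choice is thus allowed for small $\delta$.

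The mean dissipation rates converge exactly to $\epsilon-\epsilon_0$ and $\epsilon$. Averaging (22) over the cycles gives (4), through the reduction in Section 5.1.

During cycle $j$, both $\theta$ and $\Phi-\Phi_j$ are uniformly bounded, so $\|\Lambda^{-\alpha/2}(\theta-\Phi_j'')\|_2=O(1)$. By (18), $\Psi_\alpha=\epsilon_0t+O(t^{1/2})$, while $\Psi_{2\alpha}$ stays bounded. Integrating (2) now gives (3). ∎

## 6. Concluding remarks

Persistent inverse cascades have been shown to exist for $2\le\alpha<4$ at every viscosity and injection rate. For the spectra considered, realizability is equivalent to the two budgets. No further restriction on these mean spectra can therefore follow from boundedness of the force, its spectral localization and its mean injection rates. This applies in particular to the requirement that a direct cascade be accompanied by a strong inverse cascade.

The flows differ from classical turbulence in several ways. They are anisotropic, and their transfer is nonlocal in wavenumber. The force is bounded but may be very large. It withdraws as well as injects, and the relation between its two injection rates holds only in the time mean.

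The growing part of $\Psi_\alpha$ lies in a peak at $k\sim t^{-1/(4-\alpha)}$, which carries an arbitrarily small share of the dissipation. A $k^{-5/3}$ law is thus obtained over any prescribed finite range, but not all the way down to the moving peak. This is also why slopes $\gamma<5/3$ in Corollary 1 do not conflict with [11,12], where the power law extends to the energy-containing scales.

Complete monotonicity comes from the use of freely decaying sheared waves, and is not claimed to be necessary. For $\alpha<2$, the dissipation of the reference flow would grow like $L^{2-\alpha}$, so the surface quasi-geostrophic case is not covered. Whether a steady force or a homogeneous white noise can sustain an inverse cascade is not settled by the present method.
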